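# Divergence of the Correlation Length on the Delocalized Side of the Mobility Edge for Vibrations in Amorphous Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computations on amorphous silicon found a localization length that diverges as a power law above the vibrational mobility edge $\omega_c$, but no diverging correlation length below it. We prove that this combination is impossible for a class of infinite harmonic networks in any dimension $d$. The networks have vector displacements, an arbitrary fixed geometry, and independent random springs, an arbitrarily small fraction of which carry light resonators. Suppose the localization length grows no faster than some power of $|\omega-\omega_c|^{-1}$. Then, for any $\kappa>0$, the correlation length of the delocalized modes grows at least as $|\omega-\omega_c|^{-1/d+\kappa}$. This length is defined by a sufficiently high moment of the amplitude correlation. The proof uses neither a scaling hypothesis nor weak disorder.

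---

A normal mode of a glass either spreads through the sample or stays near one place. In three dimensions a mobility edge $\omega_c$ separates the two cases (Anderson, 1958). Scaling theory (Abrahams *et al.*, 1979) asserts that a length diverges on both sides of $\omega_c$. On one side it is the decay length of an eigenvector, and on the other it is the range of correlations within extended eigenvectors. The older picture of a minimum metallic conductivity (Mott, 1972) would instead let extended states remain ordinary right up to the edge.

Garber, Tangerman, Allen, and Feldman (2001), hereafter GTAF, tested this on a 4096-atom model of amorphous Si. Above $\omega_c$ their decay length diverged with exponent $1.3\pm0.5$. Below $\omega_c$ their correlation length stayed near 7 Å, which they conjectured to be an effect of finite size. Later work on lattice vibrations sharpened the exponent to $1.550^{+0.020}_{-0.017}$ (Pinski *et al.*, 2012) and $1.57\pm0.02$ (Beltukov and Skipetrov, 2017). These values come from fits to scaling forms in which the two-sided divergence is assumed.

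Rigorous theory is well developed on the localized side (Fröhlich and Spencer, 1983; Aizenman and Molchanov, 1993; Aizenman *et al.*, 2001). A recent preprint gives extended electron states for $d\ge3$ at weak disorder (OpenAI, 2026a), but does not reach the mobility edge. The argument of Chayes *et al.* (1986) compares two frequencies a distance $\delta$ apart in samples of size up to $\delta^{-2/d}$. That is far smaller than a localization length of order $\delta^{-1.57}$, so it cannot exclude the asymmetry seen by GTAF.

Here we show that, if the correlation length is short, the comparison extends to samples whose size is *any* power of $1/\delta$. A power law on the localized side then forces a divergence on the delocalized side. We know of no earlier proof of this implication in finite dimension, for vibrations or for electrons.

Our method replaces a sparse set of springs by absorbing ports, as in the models of Lloyd (1969) and Büttiker (1986), and restores them one at a time. The averaging in Lemma 1 is close to a port-closing comparison in OpenAI (2026b). Lemma 3 tracks fourth-power row sums and the inverse of a Laplacian, as does OpenAI (2026a); see also Black, Drogin, and Hernández (2025). The main new steps are to deduce the starting conditions for this process from the correlation function alone, and to realize a frequency shift as a small bias in the way the ports are closed.

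We consider atoms at fixed positions in $\mathbb R^d$, with mass-weighted vector displacements $u$ and potential energy $\frac12\sum_b\Phi_b(v_b\cdot u)^2$. Each term is called a spring. The bond-stretching and bond-bending terms of the Keating (1966) model of Si have this form. Spring $b$ has a position, and the real vector $v_b$ involves only atoms within unit distance of it. We assume $c\le\|v_b\|\le1$, and that any unit ball contains at most $C$ atoms and springs. The distance between springs is written $|a-b|$. Thus $v_a\cdot v_b=0$ when $|a-b|>2$. The letters $c,C$ denote positive constants that may change from line to line.

At frequency $\omega$, let $V_b$ be the dynamic stiffness of spring $b$ divided by $\omega^2$. The equation of motion is $Au=0$, where

$$A=\sum_bV_b\,v_bv_b^{T}-1 .$$

We assume that the $V_b$ are independent. For $\omega,\omega'$ in a compact interval $I\subset(0,\infty)$, their densities are to obey

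$$c\,h(V)\le g_b(V;\omega)\le C\,h(V),\qquad |g_b(V;\omega)-g_b(V;\omega')|\le C|\omega-\omega'|\,h(V), \tag{1}$$

where $h(V)=1/[\pi(1+V^2)]$ is the Lorentzian.

Condition (1) can be met with bounded, positive masses and force constants. Give $\Phi_b$ a $C^1$ density that is positive exactly on a bounded interval of positive numbers. With any fixed positive probability, attach to the coordinate $v_b\cdot u$ an oscillator of small mass $m_0$ and random frequency $\Omega$. Let $\Omega^2$ have a compactly supported $C^1$ density that is positive for $\Omega\in I$. Eliminating the oscillator gives

$$V_b=\Phi_b/\omega^2-m_0-m_0/(\Omega^2/\omega^2-1).$$

The density of the last term and its $\omega$-derivative are $O(h)$. That density is also bounded below by a multiple of $h$ outside a gap of width $O(m_0)$. For small $m_0$, convolution with the density of $\Phi_b/\omega^2$ fills the gap, and (1) follows.

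Springs with $|V_b|$ above a large constant form only finite clusters. Hence $A$ is almost surely a bounded operator plus a direct sum of finite symmetric blocks, and is self-adjoint. For a damping $0<\eta\le1$, define

$$u_b=(A-i\eta)^{-1}v_b,\qquad G_{ab}=v_a\cdot u_b,\qquad \rho_b=\operatorname{Im}G_{bb}=\eta\|u_b\|^2,\qquad \chi_{ab}=\frac{\operatorname{Im}G_{ab}}{\sqrt{\rho_a\rho_b}} .$$

Here $\rho_b$ is the local density of states. The number $\chi_{ab}\in[-1,1]$ is the correlation coefficient of the amplitudes at $a$ and $b$, taken over the modes of $A$ in a Lorentzian window of width $\eta$.

Following Anderson, we call $\omega$ *delocalized* if, for some $b$, $\rho_b$ does not tend to zero in probability as $\eta\to0$. The *localization length* $\xi_{\rm loc}(\omega)$ is the infimum of those $\xi\ge1$ for which

$$\mathbb E|G_{ab}|^{1/2}\le e^{-|a-b|/\xi}\quad\text{for all }\eta\text{ and all }|a-b|\ge\xi . \tag{2}$$

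It is infinite if there is no such $\xi$. For a fixed $\theta>0$, the *correlation length* $\xi_k(\omega)\in[0,\infty]$ is the least $\xi$ for which

$$\big(\mathbb E|\chi_{ab}|^k\big)^{1/k}\le(\xi/|a-b|)^{\theta}\quad\text{for all }\eta\text{ and all }|a-b|>0 . \tag{3}$$

Exponential decay over a fixed length with a Gaussian random prefactor, which is the kind of behavior GTAF fitted, would keep every $\xi_k$ bounded. Definition (3) also admits the slower law $\chi^2\sim\xi/|a-b|$ that diffusion theory predicts in $d=3$ (Mirlin, 2000), with $\theta=1/2$.

**Theorem.** *Assume (1), and fix $\theta>0$, $0<\kappa<1/d$ and $\nu>0$. There are $k<\infty$ and $\delta_0>0$ with the following property. If $\omega,\omega'\in I$, $|\omega-\omega'|\le\delta$, $0<\delta\le\delta_0$, and $\omega$ is delocalized, then*

$$\xi_k(\omega)>\delta^{-1/d+\kappa}\qquad\text{or}\qquad \xi_{\rm loc}(\omega')>\delta^{-\nu}.$$

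**Corollary.** *Let $\omega_c$ be interior to $I$. Suppose that $\xi_{\rm loc}(\omega')\le C(\omega'-\omega_c)^{-\nu_0}$ just above $\omega_c$, for some $0<\nu_0<\infty$. Then there is a finite $k$ such that*

$$\xi_k(\omega)\ge c\,(\omega_c-\omega)^{-1/d+\kappa} \tag{4}$$

*for all delocalized $\omega$ just below $\omega_c$. If $\omega_c$ is itself delocalized, then $\xi_k(\omega_c)=\infty$.*

To obtain (4), take $\omega'=2\omega_c-\omega$ and $\nu=\nu_0+1$. For the last statement, take $\omega=\omega_c$ and let $\omega'\downarrow\omega_c$.

We begin the proof by isolating a finite set $X$ of springs with linearly independent $v_a$. Hold all other springs fixed. Let $G^0$ be the matrix $(G_{ab})_{a,b\in X}$ evaluated at $V_X=0$. Its imaginary part is positive definite. The resolvent identity gives

$$(G_{ab})_{a,b\in X}=(\operatorname{diag}V_X-\Sigma)^{-1},\qquad \Sigma=-(G^0)^{-1},\qquad\operatorname{Im}\Sigma>0 . \tag{5}$$

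One consequence is the standard bound (Aizenman and Molchanov, 1993)

$$\mathbb P(|V_a|>W)+\mathbb P(|G_{ab}|>W)\le C/W . \tag{6}$$

For $V_a$, for $G_{aa}$, and for parallel $v_a,v_b$, this is immediate from (1) and (5). Otherwise $G_{ab}=\Sigma_{ab}/(xy-\Sigma_{ab}^2)$, where $x,y$ are shifts of $V_a,V_b$. Suppose $|G_{ab}|>W$. If $|\Sigma_{ab}|<2/W$, then $\min(|x|,|y|)<3/W$. If not, the larger of $|x|,|y|$ exceeds $|\Sigma_{ab}|/2$, and it confines the other variable to a disc of radius $2/W$.

From now on the members of $X$, called *ports*, are more than distance 2 apart. Let $W\ge1$ bound $|V|$ on the other springs within distance 2 of $X$. Then

$$\operatorname{Im}\Sigma\ge\eta,\qquad\|\Sigma\|\le CW^2/\eta . \tag{7}$$

The first bound follows from $\operatorname{Im}G^0\ge\eta\,G^{0*}G^0$. For the second, take $V_X=0$ and $f$ in the span of the port vectors. Then

$$\eta\|(A-i\eta)^{-1}f\|^2\ge\eta\|f\|^4/\|(A+i\eta)f\|^2\ge c\eta W^{-2}\|f\|^2,$$

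so $\operatorname{Im}G^0\ge c\eta W^{-2}$.

A port is *open* if its $V_a$ is replaced by $-i$, and *closed* if $V_a$ has a real value. The scattering matrix of the open ports is

$$S=1+2iG=(\Sigma-i)(\Sigma+i)^{-1}.$$

It is symmetric, and $\|S\|<1$. Put $T_a=1-|S_{aa}|^2$. By the rank-one resolvent formula, closing port $j$ changes the other entries according to

$$S_{ab}\to S_{ab}+\frac{\tau_j}{T_j}S_{aj}S_{jb},\qquad \tau_j=\frac{T_j}{\zeta_j-S_{jj}},\qquad\zeta_j=\frac{V_j-i}{V_j+i}. \tag{8}$$

If $V_j$ has density $h$, then $\zeta_j$ is uniform on the unit circle, and

$$|\tau_j|\le2,\qquad\mathbb E\tau_j=0,\qquad\mathbb E|\tau_j|^2=T_j,\qquad\mathbb E|\tau_j|\le CT_j\ln(2/T_j). \tag{9}$$

Thus, under Lorentzian closings, each surviving $S_{ab}$ is a martingale and each $T_a$ is a supermartingale.

We enlarge $S$ to a symmetric unitary matrix by adding *ground* channels that are never closed. Explicitly, write the Takagi factorization $S=UsU^T$ and put $s'=(1-s^2)^{1/2}$. The enlarged matrix has block rows $(S,\,Us')$ and $(s'U^T,\,-s)$. Rule (8) terminates a channel with a lossless reflector, so it preserves symmetry and unitarity.

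Now regard $K_{ab}=|S_{ab}|^2$, for $a\ne b$, as the conductances of a resistor network, and put $K_{aa}=0$. The conductances leaving $a$ sum to $T_a$. For a real function $f$ on the open ports, extended by zero to the ground, let

$$L(f)=\tfrac12\sum_{a,b}K_{ab}(f_a-f_b)^2 .$$

As a matrix on the open ports, $L=T-K$ with $T=\operatorname{diag}T_a$. It is positive definite, and $\Gamma=L^{-1}$ has nonnegative entries. Two iterations of the resolvent identity give

$$\Gamma=T^{-1}+T^{-1}KT^{-1}+T^{-1}K\Gamma KT^{-1}. \tag{10}$$

Let $B_j(f)$ be the variance of $f$ under the probabilities $K_{aj}/T_j$, with the ground included. Since $T_jB_j(f)\le\sum_aK_{aj}(f_a-f_j)^2$, we have

$$\sum_jT_jB_j\le2L . \tag{11}$$

**Lemma 1.** *Closing $j$ replaces $L$ by $L/j+M_j$. Here $L/j$ is the Schur complement, obtained by minimizing over $f_j$, and $M_j$ is a form on the remaining ports with*

$$|M_j(f)|\le(6|\tau_j|+T_j)B_j(f).$$

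*For a Lorentzian closing, $\mathbb EM_j=0$.*

*Proof.* Minimizing over $f_j$ replaces the edges at $j$ by $T_jB_j(f)$. Inserting (8) in $L$ and subtracting gives

$$M_j(f)=\operatorname{Re}\Big[\frac{\tau_j}{T_j}\sum_{a,b\ne j}\bar S_{ab}S_{aj}S_{jb}(f_a-f_b)^2\Big]+(|\tau_j|^2-T_j)B_j(f).$$

This has mean zero by (9).

Subtract from $f$ its mean under $K_{aj}/T_j$, and expand the square. Unitarity gives $\sum_{b\ne j}\bar S_{ab}S_{jb}=-\bar S_{aj}S_{jj}$. The terms $f_a^2$ and $f_b^2$ therefore each contribute $-S_{jj}T_jB_j$ to the double sum. The cross term has modulus at most $2T_jB_j$, because $\|S\|\le1$. Finally, $|\tau_j|^2\le2|\tau_j|$. ∎

It follows that $1/\Gamma_{aa}=\min\{L(f):f_a=1\}$ is a supermartingale under Lorentzian closings of the other ports.

In the next two lemmas $N$ is sufficiently large, $|X|\le N$, and $\lambda=(\ln N)^2$. We assume that $T_a\ge1/N$ whenever $a$ is the only open port. By the supermartingale property, the same bound then holds in every state. We write $Z_{ab}$ for the value of $K_{ab}/(T_aT_b)$ when *only* $a$ and $b$ are open. It is a function of the springs other than $a$ and $b$.

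**Lemma 2.** *Let $1/N\le\gamma\le1/(64\lambda)$. Suppose that, for independent Lorentzian $V_X$, every pair of ports has $\mathbb P(Z_{ab}>\gamma)\le N^{-8}$. Then, with all ports open,*

$$0\le\Gamma_{ab}-\delta_{ab}/T_a\le40\lambda\gamma .$$

*Proof.* In any partly closed state, let $F$ be the conditional expectation of the number of pairs with $Z_{ab}>\gamma$. The martingale properties and the Schwarz inequality give, for open $a\ne b$,

$$|S_{ab}|\le(\gamma T_aT_b)^{1/2}+F .$$

If $F\le N^{-3/2}$, then $K_{ab}\le4\gamma T_aT_b$ for all open pairs. Since $\mathbb EF\le N^{-6}$, this holds initially, and it fails at any given later step with probability at most $N^{-4}$.

Close all ports except $a$ in a uniformly random order. Let $w$ be the initial $T_a$, and let $\mathcal V$ be the variance of the final $S_{aa}$. When $m$ ports remain to be closed, the next increment of $S_{aa}$ has conditional variance $m^{-1}\sum_jK_{aj}^2/T_j$. This is always at most $1/m$. It is at most $4\gamma T_a^2/m$ when $F\le N^{-3/2}$.

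The change in $T_a$ is at most twice the change in $S_{aa}$, so $\mathbb ET_a^2\le2w^2+8\mathcal V$ at every step. Using $\sum1/m\le\lambda$, we find

$$\mathcal V\le\lambda\,[4\gamma(2w^2+8\mathcal V)+N^{-4}],\qquad\text{hence}\qquad\mathcal V\le18\lambda\gamma w^2 .$$

At the end $1/\Gamma_{aa}=T_a$, whose mean is $w-\mathcal V$. Initially, therefore, $1/\Gamma_{aa}\ge w-\mathcal V$, and so $\Gamma_{aa}-1/w\le36\lambda\gamma$.

These differences are the diagonal entries of the last matrix in (10). That matrix is positive semidefinite, so all its entries are at most $36\lambda\gamma$. The middle matrix in (10) has entries at most $4\gamma$. ∎

The next lemma runs in the opposite direction, and it allows the closings to be biased.

**Lemma 3.** *Let $\epsilon\le\lambda^{-20}$. Suppose that initially $T_a=w_a$ and $0\le\Gamma_{ab}-\delta_{ab}/w_a\le\epsilon^2$. Close a given subset of the ports with independent values whose densities lie between $(1-\epsilon^2)h$ and $(1+\epsilon^2)h$. Then, with probability at least $1-CN^3e^{-\lambda}$, the surviving ports obey*

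$$K_{ab}\le\epsilon\,w_aw_b,\qquad|S_{aa}-S_{aa}^{\rm initial}|\le\epsilon^{1/2}w_a .$$

*Proof.* Close the ports in a uniformly random order, which does not affect the final state.

We use the matrix Freedman inequality (Tropp, 2011). Consider a self-adjoint matrix martingale of dimension at most $N$ that starts at zero. Suppose its increments have norm at most $s_0$ and its predictable quadratic variation has norm at most $v$. Then its norm ever reaches $t$ with probability at most $2N\exp[-t^2/(2v+2s_0t/3)]$.

We say that a process has *rate* $s$ if, when $m$ ports remain to be closed, its increment $\Delta$ obeys

$$\|\Delta\|\le s,\qquad\|\mathbb E\Delta\|\le s/m,\qquad\|\mathbb E\Delta^2\|\le s^2/m ,$$

with expectations conditional on the past. Such a process moves by at most $4\lambda s$, except with probability $2Ne^{-\lambda}$. Complex scalars are treated through their real and imaginary parts.

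Let $L_0$ be the initial form. Let $\mathbf L$ be $L_0$ plus the forms $M_j$ of all closings so far, each extended by zero. For open ports define

$$z_{ab}=\frac{S_{ab}}{\sqrt{w_aw_b}}\ \ (a\ne b),\qquad z_{aa}=\frac{S_{aa}-S_{aa}^{\rm initial}}{w_a},\qquad Q_a=\sum_{b\ne a}w_b|z_{ab}|^4 .$$

Each quantity is frozen when a port labeling it is closed. Stop after the first violation of

$$|z_{ab}|^2\le\epsilon,\qquad Q_a\le\epsilon\lambda^{-3},\qquad\|L_0^{-1/2}\mathbf LL_0^{-1/2}-1\|\le\epsilon^{1/3}. \tag{12}$$

Initially $|z_{ab}|^2\le\epsilon^2$ and $Q_a\le\epsilon^2$, by (10).

Before the stop, $|T_a/w_a-1|\le2\epsilon^{1/2}$, and hence $\sum_{j\ne a}w_j|z_{aj}|^2\le2$. By (9), the variable $t_j=\tau_jw_j/T_j$ satisfies

$$|t_j|\le3,\qquad\mathbb E|t_j|^2\le Cw_j,\qquad|\mathbb Et_j|\le C\epsilon^2\lambda w_j .$$

Each $M_j$ lives on the ports that survive its step. By induction, the current $L$ is therefore the Schur complement of $\mathbf L$ onto the open ports. This gives $L\le2L_0$ and, for real $\mu$ on the open ports,

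$$\mu^T\Gamma\mu\le(1+2\epsilon^{1/3})\Big[\sum_a\mu_a^2/w_a+\epsilon^2\Big(\sum_a|\mu_a|\Big)^2\Big]. \tag{13}$$

We now bound the three rates.

*(a) The entries.* Closing $j$ adds $t_jz_{aj}z_{jb}$ to $z_{ab}$, including when $a=b$. The jump is at most $3\epsilon$. Summed over $j$, the absolute means are at most $C\epsilon^2\lambda$, and the second moments are at most $C(Q_aQ_b)^{1/2}\le C\epsilon\lambda^{-3}$. The rate is thus $C\epsilon^{1/2}\lambda^{-3/2}$, which gives

$$|z_{ab}|\le\epsilon+C(\epsilon/\lambda)^{1/2}<\epsilon^{1/2}.$$

*(b) The form.* Put $\pi_a=K_{aj}/T_j$, so that $\pi_a/w_a\le2\epsilon$. Apply (13) to $\mu_a=\pi_a^{1/2}x_a$ with $\|x\|=1$. This gives $\|\pi^{1/2}\Gamma\pi^{1/2}\|\le C\epsilon$. Consequently

$$B_j(f)\le\sum_a\pi_af_a^2\le C\epsilon L(f).$$

Let a tilde denote conjugation by $L_0^{-1/2}$. Then $\|\tilde B_j\|\le C\epsilon$, and $\sum_jT_j\tilde B_j\le4$ by (11). By Lemma 1,

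$$\tilde M_j=(6|\tau_j|+T_j)\,\tilde B_j^{1/2}O\tilde B_j^{1/2}$$

for some self-adjoint $O$ of norm at most one. Hence

$$\|\tilde M_j\|\le C\epsilon,\qquad\mathbb E\tilde M_j^2\le C\epsilon T_j\tilde B_j,\qquad\pm\mathbb E\tilde M_j\le C\epsilon^2\lambda T_j\tilde B_j .$$

The last bound uses the vanishing of the Lorentzian mean. The rate is $C\epsilon^{1/2}$, and $C\lambda\epsilon^{1/2}<\epsilon^{1/3}$.

*(c) The fourth powers.* Closing $j$ removes one nonnegative term from $Q_a$. It changes the sum of the other terms by $4\operatorname{Re}(t_jz_{aj}y_j)+R_j$, where

$$y_j=\sum_{b\ne a,j}w_b|z_{ab}|^2\bar z_{ab}z_{jb},$$

$$|R_j|\le C|t_jz_{aj}|^2\Big(\sum_{b\ne a,j}w_b|z_{ab}z_{jb}|^2+|z_{aj}|^2Q_j\Big).$$

Hölder's inequality gives $|y_j|\le\epsilon$ and $|R_j|\le C\epsilon|t_jz_{aj}|^2$. So the jump is at most $C\epsilon^{3/2}$. The off-diagonal part of $S$ has norm at most 2, and therefore

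$$\sum_jw_j|y_j|^2\le4\sum_{b\ne a}w_b|z_{ab}|^6\le4\epsilon^2 .$$

The second moments thus sum to at most $C\epsilon^3$. The absolute means sum to at most $Cx^TKx+C\epsilon^2$, where $x_b=|z_{ab}|^2$ for $b\ne a$ and $x_a=0$.

To bound $x^TKx$, apply (10) and (13) to $\mu=Tx$:

$$\sum_bT_bx_b^2+x^TKx\le\mu^T\Gamma\mu\le(1+C\epsilon^{1/3})\sum_bT_bx_b^2+C\epsilon^2 .$$

Thus $x^TKx\le C\epsilon^{4/3}$, and the rate is $C\epsilon^{4/3}$. This gives $Q_a\le\epsilon^2+C\lambda\epsilon^{4/3}<\epsilon\lambda^{-3}$.

These estimates apply up to and including the stopping step. Outside an event of probability $CN^3e^{-\lambda}$ they show that (12) is never violated. ∎

We next connect $Z_{ab}$ with the measurable correlation $\chi_{ab}$. For $X=\{a,b\}$, put

$$\sigma=\sigma_1+i\sigma_2=\frac{\Sigma_{ab}}{\sqrt{\operatorname{Im}\Sigma_{aa}\operatorname{Im}\Sigma_{bb}}},\qquad x=\frac{V_a-\operatorname{Re}\Sigma_{aa}}{\operatorname{Im}\Sigma_{aa}},\qquad y=\frac{V_b-\operatorname{Re}\Sigma_{bb}}{\operatorname{Im}\Sigma_{bb}} .$$

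**Lemma 4.** *(i) If $|\sigma|\le1/2$, then $Z_{ab}\le|\sigma|^2$, and $|G_{ab}|^2\le\rho_a\rho_b$ for all real $V_a,V_b$.*

*(ii) For every $\sigma$, the bound $|\chi_{ab}|\ge c|\sigma|/(1+|\sigma|)$ holds on at least half of the square $|x|,|y|\le1+|\sigma|$.*

*Proof.* (i) Allow $\operatorname{Im}V_a,\operatorname{Im}V_b\le0$. Let

$$\Sigma_a=\Sigma_{aa}+\Sigma_{ab}^2/(V_b-\Sigma_{bb}),\qquad\hat\rho_a=|G_{aa}|^2\operatorname{Im}\Sigma_a,$$

and similarly for $b$. Then $\operatorname{Im}\Sigma_a\ge(1-|\sigma|^2)\operatorname{Im}\Sigma_{aa}$. Inverting the $2\times2$ matrix in (5) gives

$$\frac{|G_{ab}|^2}{\hat\rho_a\hat\rho_b}=\frac{|\Sigma_{ab}|^2}{\operatorname{Im}\Sigma_a\operatorname{Im}\Sigma_b}\Big|1-\frac{\Sigma_{ab}^2}{(V_a-\Sigma_{aa})(V_b-\Sigma_{bb})}\Big|^2\le3|\sigma|^2 .$$

For real $V$ we have $\hat\rho=\rho$. For $V_a=V_b=-i$ the left side equals $4Z_{ab}$.

(ii) If $G=(H-iY)^{-1}$ with $H,Y$ real symmetric, then $(\operatorname{Im}G)^{-1}=Y+HY^{-1}H$. This yields

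$$\chi_{ab}=\frac{\sigma_1(x+y)+\sigma_2(xy+|\sigma|^2-1)}{\sqrt{P(x)P(y)}},\qquad P(x)=1-\sigma_2^2+x^2+\sigma_1^2+2\sigma_1\sigma_2x ,$$

where $|\sigma_2|<1$. Put $\Lambda=1+|\sigma|$. On the square, $P\le5\Lambda^2$. The numerator divided by $\Lambda^2$ is a polynomial in $x/\Lambda$ and $y/\Lambda$, with $\sigma_1/\Lambda$ and $\sigma_2$ among its coefficients. By compactness, a polynomial of degree at most two has modulus at least $c$ times its largest coefficient on at least half of $[-1,1]^2$. ∎

The last ingredient is a finite-size test that rules out delocalization. It is a version of the fixed-energy multiscale argument of Spencer (1988), and we include it because our operator is not of the usual type.

Call $b$ *$R$-screened* if some $\psi=\sum_{|a-b|\le R}\psi_av_a$ satisfies

$$A\psi=v_b+\sum_{|a-b|\le R+2}\alpha_av_a,\qquad\sum|\alpha_a|<R^{-d-1}.$$

This event depends only on springs within $R+2$ of $b$. For sufficiently small $\eta$, it implies

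$$u_b=\psi-\sum_{|a-b|\le R+2}\alpha'_au_a,\qquad\sum|\alpha_a'|<R^{-d-1}, \tag{14}$$

with $\alpha_a'=\alpha_a-i\eta\psi_a$.

A trial function $\psi$ is obtained by dropping the terms with $|a-b|>R$ from the identity

$$(1+i\eta)u_b=\sum_aV_aG_{ab}v_a-v_b .$$

Suppose that $R>2$ and $W\ge1$, that $|V_a|,|G_{ab}|\le W$ for $|a-b|\le R+2$, and that $|G_{ab}|\le s$ in the shell $R-2\le|a-b|\le R+2$. Then

$$(A-i\eta)\psi=v_b+\sum\alpha_av_a,\qquad\sum|\alpha_a|\le CR^dW^2s,\qquad\sum|\psi_a|\le CR^dW^2 . \tag{15}$$

Indeed, $\alpha_a=V_av_a\cdot(\psi-u_b)$ for $|a-b|\le R$, and $\alpha_a=V_av_a\cdot\psi$ otherwise. Both expressions involve only shell values of $G$. In particular, $b$ is $R$-screened if $CR^dW^2(s+\eta)<R^{-d-1}$.

**Lemma 5.** *There is an $R_0$ such that, if for one $R\ge R_0$ every spring is $R$-screened with probability at least $1-R^{-7d}$, then $\omega$ is not delocalized.*

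*Proof.* We show that the hypothesis passes from $R$ to $R'=R^{3/2}$. Work in the ball of radius $2R'$ about $b$, and discard three events.

First, two unscreened springs more than $2R+4$ apart occur with probability at most $CR^{3d-14d}$, by independence. Second, we choose $\eta\le e^{-R}$ so small that (14) holds at every screened spring in the ball, except with probability $R'^{-8d}$. Third, by (6), all $|V|$ and $|G|$ in the ball are at most $W=R'^{10d}$, except with probability $CR'^{-8d}$. For large $R$ these probabilities total less than $R'^{-7d}$.

Let $j$ lie in the shell at radius $R'$. One of the two balls of radius $R'/4$ about $b$ and $j$ contains only screened springs. Since $G$ is symmetric, we may suppose it is the first. For $a$ in that ball, (14) gives

$$|G_{ja}|\le\tfrac12\max_{|a'-a|\le R+2}|G_{ja'}| .$$

Iterating gives $|G_{jb}|\le W2^{-\sqrt R/5}$. By (15), $b$ is $R'$-screened.

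The hypothesis therefore holds for arbitrarily large $R$. Equation (14) gives

$$\rho_b^{1/2}\le\eta^{1/2}\|\psi\|+R^{-d-1}\max_{|a-b|\le R+2}\rho_a^{1/2}.$$

By (6), $\limsup_{\eta\to0}\mathbb P(\rho_b^{1/2}>2/R)\le CR^{-d}$. Letting $R\to\infty$ finishes the proof. ∎

*Proof of the theorem.* Suppose the theorem is false. Then there is a sequence with $k\to\infty$ and $\delta\to0$, along which $\omega$ is delocalized and

$$|\omega-\omega'|\le\delta,\qquad\xi_k(\omega)\le\delta^{-1/d+\kappa},\qquad\xi_{\rm loc}(\omega')\le\delta^{-\nu}.$$

Call a probability *negligible* if along this sequence it is $O(\delta^D)$ for every fixed $D$, uniformly in the springs involved. Constants may now depend on the fixed exponents. Set

$$r=\delta^{-1/d+\kappa/2},\qquad\ell=\delta^{-\nu-1},\qquad n=22d,\qquad\eta=\delta^{6d(\nu+1)+5n+1}.$$

*Step 1: distant pairs are weakly coupled at $\omega$.* Let $|a-b|\ge r$. By (3) and Markov's inequality,

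$$\mathbb P(|\chi_{ab}|>\delta^{\theta\kappa/4})\le\delta^{k\theta\kappa/4},$$

which is negligible.

Fix $D$ and condition on all springs except $a$ and $b$. Outside an event of probability $C\delta^D$, (7) holds with $W=\delta^{-D}$. In the variables $V_a,V_b$, the square of Lemma 4(ii) then has area at least $\eta^2$, and it lies within a fixed power of $1/\delta$ of the origin. By (1), any half of it has conditional probability at least a fixed power of $\delta$.

Lemma 4(ii) now shows that $\mathbb P(|\sigma|>C\delta^{\theta\kappa/4})$ is at most $C\delta^D$ plus a negligible term. Since $D$ is arbitrary, this probability is negligible. By Lemma 4(i), outside a negligible event,

$$Z_{ab}\le\delta^{\theta\kappa/4},\qquad|G_{ab}|^2\le\rho_a\rho_b . \tag{16}$$

*Step 2: changing the frequency inside a ball.* Fix a spring $o$, and let $\mathcal B$ be the set of springs within $\ell$ of it. Let $\mathbb P^*$ be the product law with densities $g_b(\cdot\,;\omega')$ in $\mathcal B$ and $g_b(\cdot\,;\omega)$ outside.

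Put $p=\delta^{1-\kappa/4}$. By (1) we can write

$$g_b(\cdot\,;\omega)=(1-p)g_b^0+ph,\qquad g_b(\cdot\,;\omega')=(1-p)g_b^0+ph_b' ,$$

where $g_b^0$ and $h_b'$ are probability densities with $ch\le g_b^0\le Ch$ and $|h_b'/h-1|\le C\delta^{\kappa/4}$.

Mark each spring of $\mathcal B$ independently with probability $p$. In a fixed order, give each marked spring the least color $1,2,\dots$ not already used within distance $2r$. Define $\mathbb P_i$ as follows. Marked springs of color at most $i$ have density $h_b'$, other marked springs have density $h$, and unmarked springs of $\mathcal B$ have density $g_b^0$. Springs outside $\mathcal B$ keep their law at $\omega$.

Then $\mathbb P_0$ gives the law at $\omega$. More than $J$ colors are used with probability at most

$$C\ell^d(Cpr^d)^J\le C\ell^d(C\delta^{\kappa/4})^J .$$

Fix $J$ so that this is at most $\delta^n$. The law of the springs under $\mathbb P_J$ is then within $\delta^n$ of $\mathbb P^*$ in total variation.

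We claim that for each $i\le J$ there is an $e_i>0$ such that $\mathbb P_i(Z_{ab}>\delta^{e_i})$ is negligible for all $a,b\in\mathcal B$ with $|a-b|\ge r$. Step 1 is the case $i=0$.

Assume the claim for $i$, and fix such a pair. Let $Y$ consist of the springs of color $i+1$ at distance at least $r$ from both $a$ and $b$. At most two springs of that color are omitted. Let $\mathbb P'$ be obtained from $\mathbb P_i$ by switching only $Y$ to the densities $h'$. Then $\mathbb P'$ and $\mathbb P_{i+1}$ agree within a factor 2 on every event.

Take $X=Y\cup\{a,b\}$, whose members are at least $r$ apart. Condition on the marks and on the springs outside $X$, and put $N=\delta^{-D}$ with $D$ large. We check the hypotheses of Lemma 2.

- For a single open port, (7) gives $T=4\operatorname{Im}\Sigma/|\Sigma+i|^2\ge c\eta^3/W^4$, where $W$ involves only conditioned springs. Thus $T\ge1/N$ for all ports and all closings, except for conditioning data of probability $C\ell^d(\eta^3N)^{-1/4}$.
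- Redrawing $V_a,V_b$ from $h$ multiplies $\mathbb P_i$-probabilities by at most a constant. Use the claim, a union bound over pairs in $\mathcal B$, and Markov's inequality. The hypothesis on $Z$ then holds with $\gamma=\delta^{e_i}$, except for conditioning data of negligible probability.

Lemmas 2 and 3 now apply with $\epsilon=\delta^e$, where $e=\frac13\min(e_i,\kappa/4)$. They give $Z_{ab}\le2\epsilon$ under $\mathbb P'$, apart from the listed exceptions and one of probability $CN^3e^{-\lambda}$. Since $D$ is arbitrary and $e$ does not depend on it, the claim holds with $e_{i+1}=e/2$.

Repeat this argument with the single spring $o$ in place of $a,b$. Lemma 3 applies to the closings of both $\mathbb P_i$ and $\mathbb P'$. Under either law, the final reflection amplitude $s_o$ lies within $\epsilon^{1/2}w_o$ of the same initial value $S_{oo}$. Moreover,

$$\rho_o=\frac{1-|s_o|^2}{(1+V_o^2)\,|\zeta_o-s_o|^2},\qquad|\zeta_o-S_{oo}|\ge w_o/2 .$$

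For the same $V_o$, the two values of $\rho_o$ therefore differ by a factor $1+O(\epsilon^{1/2})$. Hence $\mathbb P_i(\rho_o>2t)\le2\mathbb P_{i+1}(\rho_o>t)$ for every $t>0$, up to a negligible term. After $J$ rounds,

$$\mathbb P_0(\rho_o>2^Jt)\le2^J\,\mathbb P^*(\rho_o>t)+C\delta^n . \tag{17}$$

*Step 3: the modified ball is insulating.* Couple $\mathbb P^*$ with the law at $\omega'$ so that the two networks agree in $\mathcal B$. In the $\omega'$ network, construct the trial function (15) with $b=o$, $R=\ell-2$ and $W=\ell^d\delta^{-n}$. By (2) and (6), its conditions hold with $s=\exp(-\delta^{-1/2})$, except with probability $C\delta^n$.

The first relation in (15) involves only springs of $\mathcal B$, so it also holds in the $\mathbb P^*$ network. There

$$\rho_o^{1/2}\le\eta^{1/2}\|\psi\|+\eta^{-1/2}\sum|\alpha_a|\le C\ell^dW^2(\eta^{1/2}+s\eta^{-1/2})\le\delta^{n/2}$$

for small $\delta$. By (17), at frequency $\omega$ every spring $o$ obeys

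$$\mathbb P(\rho_o>C\delta^n)\le C\delta^n . \tag{18}$$

*Step 4: the contradiction.* Stay at $\omega$, and take $R=1/\delta$ and $W=R^{9d}$. Note that $R-2\ge r$. For any $b$, equations (6), (16) and (18) show that the conditions of (15) hold with $s=C\delta^n$, except with probability $CR^{-8d}$. Also

$$CR^dW^2(s+\eta)\le CR^{-3d}<R^{-d-1}.$$

Every spring is therefore $R$-screened with probability at least $1-R^{-7d}$. By Lemma 5, $\omega$ is not delocalized, which is a contradiction. ∎

For networks obeying (1), a power-law localization length and bounded correlation lengths $\xi_k$ thus cannot coexist at a mobility edge. In $d=3$, any finite exponent on the localized side forces growth at least as $(\omega_c-\omega)^{-1/3+\kappa}$ on the delocalized side. Conversely, if all the $\xi_k$ stayed bounded, the localization length would have to grow faster than every power. In this sense the conjecture of GTAF, that their asymmetry does not survive in an infinite system, is correct.

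The result has limits. It needs the Lorentzian tails in (1), so it does not apply literally to the Stillinger-Weber sample of GTAF. The length $\xi_k$ is not identical to their peak-centered fit, and we have not computed $k$ or $\delta_0$. We do not prove that a mobility edge exists, that its exponent $\nu_0$ is finite, or that $\xi_k$ is finite on the delocalized side. Finally, the exponent in (4) is only a lower bound. Equality of the exponents on the two sides remains a prediction of scaling theory.
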